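# The price of the ambient dimension in regression on low-dimensional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** An α-smooth regression function on a ϱ-dimensional subset of ℝᵈ can be learned at rate $n^{-2\alpha/(2\alpha+\varrho)}$ when $d$ is fixed. We determine the minimax risk jointly in $n$ and $d$, for fractal sets and for manifolds. The bounds match up to constants, except for a logarithmic factor at exceptional parameters. The ambient dimension does matter. On fractal sets the usable smoothness in high dimension is $\min\{\alpha,2,1+\varrho/2\}$, and further smoothness becomes usable in stages as $n$ passes explicit powers of $d$. A kernel method built on farthest-first partitions attains this curve adaptively. Ordinary Matérn kernel ridge regression attains the optimal dimension-free exponent. Gaussian kernel ridge regression does not, however it is tuned, even for Lipschitz targets.

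## 1. The problem and previous results

Let $(X_i,Y_i)_{i\le n}$ be i.i.d. in $\mathbb R^d\times[-1,1]$. Write $\mu$ for the law of $X$, $S$ for its support, and $f(x)=\mathbb E[Y\mid X=x]$. The risk of an estimator is $\mathbb E\|\hat f-f\|^2_{L_2(\mu)}$.

For a map $F$ into a finite-dimensional normed space and $\beta>0$, put $l=\lceil\beta\rceil-1$ and

$$\|F\|_\beta=\max\Big\{\max_{0\le i\le l}\sup_x\|D^iF(x)\|,\ \sup_{x\ne y}\frac{\|D^lF(x)-D^lF(y)\|}{|x-y|^{\beta-l}}\Big\},$$

using operator norms. Bounding partial derivatives one at a time would build powers of $d$ into the problem, since $x_1+\dots+x_d$ has Lipschitz constant $\sqrt d$. Our lower bounds hold a fortiori for those larger coordinatewise balls.

We assume $\|f\|_\alpha\le1$ and one of two conditions on the unknown support. Nothing else is assumed about $\mu$.

- **(Frac)** For every integer $m\ge1$, $S$ is covered by $m$ balls of radius $Am^{-1/\varrho}$. Here $\varrho>0$ is real, and we set $\kappa=1$.
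- **(Man)** $S\subset\phi([0,1]^\varrho)$ for some $\phi$ with $\|\phi\|_\kappa\le A$. Here $\varrho\in\mathbb N$ and $\kappa\ge1$.

Let $\mathfrak R(n,d)$ be the minimax risk over the chosen class, and let $k=\lceil\alpha\rceil-1$. Constants $c,C$ may depend on $\alpha,\varrho,\kappa,A$ and other fixed parameters, but **never on $n$ or $d$**.

**Previous results.** The exponent $2\alpha/(2\alpha+\varrho)$ is Stone's [1]. Bickel and Li [2] showed that local polynomials adapt to an unknown manifold. For $\alpha\le1$, metric methods attain this exponent with no dependence on $d$ [3].

For general $\alpha$, Hamm and Steinwart proved the bound $C_d\,n^{-2\alpha/(2\alpha+\varrho)}\log^{d+1}n$ on fractal sets, for Gaussian kernel ridge regression [4] and its partitioned version [5]. Their experiments suggest that $d$ often plays no role. The same exponent, again with $d$-dependent factors, holds for neural networks [6] and Gaussian processes [7]. Jiao, Shen, Lin and Huang [8] stressed the importance of these factors and obtained upper bounds polynomial in $d$. Recent kernel results concern a fixed smooth manifold [9], or risk relative to a fixed RKHS ball [10].

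For *linear* targets, the exponent $\kappa+\varrho/2$ below is dual to known entropy bounds for convex hulls [11, 12]. To my knowledge, matching bounds in $(n,d)$ were not known for $\alpha>1$, nor was it known when Stone's rate holds uniformly in $d$.

## 2. New results

For real $M\ge1$ define

$$\Psi(M)=\min\ q_0^{\alpha+j(\kappa-1)}\,q_1^{\kappa+\varrho/2}\,q_2^{2\kappa}q_3^{3\kappa}\cdots q_j^{j\kappa}. \tag{1}$$

The minimum is over $0\le j\le k$ and reals $q_0\ge1$, $q_1,\dots,q_j\in[1,d]$ with $q_0q_1\cdots q_j=M$. For $j=0$ the product is $M^\alpha$. The function $\Psi$ is continuous and increasing, with $\Psi(1)=1$. Define $M_n\in[1,n]$ by

$$M_n/n=\Psi(M_n)^{-2/\varrho}.$$

Call the parameters *resonant* if

$$\kappa+\varrho/2\in\{l\kappa:2\le l\le k\}\cup\{\alpha+l(\kappa-1):1\le l\le k\}.$$

Put $\mathcal L=\log_2(2\min\{d,n\})$ in that case, and $\mathcal L=1$ otherwise.

**Theorem 1 (minimax risk).** Under either (Frac) or (Man), for all $n\ge1$ and $d\ge\varrho$,

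$$c\,\frac{M_n}{n}\le\mathfrak R(n,d)\le C\mathcal L^2\,\frac{M_n}{n}.$$

Under (Frac), the upper bound is attained in time polynomial in $n$ and $d$ by a kernel smoother built from farthest-first partitions. With hold-out validation, it needs only compact ranges for $\alpha$ and $\varrho$.

**Corollary 2.**

(a) Let $s_*=\min\{\alpha,\ \kappa+\varrho/2,\ 2\kappa\}$. Then $M_n/n\le n^{-2s_*/(2s_*+\varrho)}$, with equality when $d\ge n^{\varrho/(2s_*+\varrho)}$. So Stone's exponent holds uniformly in $d$ **if and only if** $\alpha\le\min\{\kappa+\varrho/2,\,2\kappa\}$.

(b) Under (Frac),

$$\frac{M_n}{n}=\min_{0<t\le\alpha}\Big(\frac{d^{\Lambda(t)}}{n^{t}}\Big)^{\frac{2}{2t+\varrho}},\qquad \Lambda(t)=\Big(t-1-\frac\varrho2\Big)_++\sum_{l=2}^\infty(t-l)_+ .$$

*Proof.* (a) Every exponent in (1) is at least $s_*$, so $\Psi(M)\ge M^{s_*}$. If $M\le d$, we get equality by putting all of $M$ into $q_0$, $q_1$ or $q_2$, with $j=0,1,2$ respectively.

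(b) For $q\in[1,d]$ we have $q^\sigma\ge q^td^{-(t-\sigma)_+}$. Hence $\Psi(M)\ge M^td^{-\Lambda(t)}$ for all $t\le\alpha$. Now take $j=k$ and fill the $q_l$ in order of increasing exponent. Equality holds when $t$ is the last exponent used. ∎

For example, take $\varrho=1$ and $\alpha=3$ under (Frac). Then

$$\mathfrak R(n,d)\asymp\begin{cases}n^{-3/4},&n\le d^4,\\ d^{1/5}n^{-4/5},&d^4\le n\le d^9,\\ d^{5/7}n^{-6/7},&n\ge d^9.\end{cases}$$

On manifolds with $\kappa=2$, the usable smoothness in high dimension is $\min\{\alpha,4,2+\varrho/2\}$.

The other two theorems concern ordinary kernel ridge regression (KRR). This is the minimizer of $\frac1n\sum_i(Y_i-g(X_i))^2+\lambda\|g\|_{\mathcal H}^2$, clipped to $[-1,1]$. The Matérn kernel is

$$K_\nu(x,x')=\frac1{\Gamma(\nu)}\int_0^\infty v^{\nu-1}e^{-v-|x-x'|^2/(4v)}\,dv .$$

**Theorem 3 (Matérn kernels).** Assume (Frac). Let $0<\nu\le1$, $s=\min\{\alpha,2,\nu+\varrho/2\}$ and $\lambda=n^{-(2\nu+\varrho)/(2s+\varrho)}$. For every $\eta>0$ and all $n,d$, KRR with $K_\nu$ has risk at most $C_\eta\, n^{-2s/(2s+\varrho)+\eta}$.

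Thus the single kernel $K_1$ attains the optimal dimension-free exponent for all $\alpha$ and $\varrho$. So does the Laplace kernel $K_{1/2}=e^{-|x-x'|}$ when $\varrho\ge3$.

**Theorem 4 (Gaussian kernels).** Let $\hat f_{\gamma,\lambda}$ be KRR with kernel $e^{-|x-x'|^2/\gamma^2}$, and define $s_G$ by

$$\frac1{s_G}=\frac1\alpha+\frac1{1+\varrho/2}.$$

For every $s>s_G$, all large $n$ and all $d\ge n$, some distribution in the class (Frac) has

$$\mathbb E\inf_{\gamma,\lambda>0}\|\hat f_{\gamma,\lambda}-f\|_{L_2(\mu)}^2\ge c\,n^{-2s/(2s+\varrho)} .$$

Since $s_G<\alpha$, the factor $C_d\log^{d+1}n$ in [4] can never be replaced by a $d$-free factor $n^{o(1)}$. Gaussian KRR is also polynomially worse than minimax whenever $\alpha\le2$ or $\varrho\le2$. For $\alpha=\varrho=1$ its exponent is at most $6/11$, while the optimum is $2/3$.

## 3. Reduction to a fixed design

Put $N=n+1$. For inputs $x_1,\dots,x_N$ and an $N\times N$ matrix $H$, let $\mathbf f=(f(x_i))_i$ and

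$$\mathcal J(H)=\tfrac1N\big(|(I-H)\mathbf f|^2+\|H\|_F^2\big).$$

The following leave-one-out argument is in the spirit of Forster and Warmuth [13]. Expectations of $\mathcal J$ are over $N$ i.i.d. inputs.

**Lemma 5.**

(i) Let $H$ be a measurable function of the $N$ inputs. To predict at $x$, insert $x$ among the training inputs at a uniformly random position $i$, and output $\sum_{i'\ne i}H_{ii'}Y_{i'}$, clipped. The risk is at most $2\,\mathbb E\mathcal J(H)$.

(ii) KRR has risk at most $16\,\mathbb E\mathcal J(H)$, where $H=\mathbf K(\mathbf K+n\lambda I)^{-1}$ and $\mathbf K$ is the kernel matrix of the $N$ inputs.

*Proof.* The enlarged list is i.i.d. and independent of $i$. Condition on it. In (i), the mean squared error at position $i$ is at most

$$\big((H\mathbf f-\mathbf f)_i-H_{ii}\mathbf f_i\big)^2+\sum_{i'\ne i}H_{ii'}^2 .$$

Average over $i$.

In (ii), let $z_i$ be the unclipped prediction at $x_i$ from the other points. Adding the observation $(x_i,z_i)$, with the penalty $n\lambda$ held fixed, does not change the fit. Hence

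$$(1-H_{ii})(z_i-\mathbf f_i)=(H\mathbf f-\mathbf f)_i+\sum_{i'\ne i}H_{ii'}(Y_{i'}-\mathbf f_{i'}).$$

Use this if $H_{ii}\le\frac12$. Otherwise the clipped squared error is at most $4\le16H_{ii}^2$. ∎

Suppose $H=\Gamma(\Gamma+I)^{-1}$, where $\Gamma=BB^*=\Gamma_0+\Gamma_1$ and $\Gamma_0,\Gamma_1$ are positive semidefinite. Then

$$|(I-H)\mathbf f|^2\le\min_g\big(|\mathbf f-Bg|^2+|g|^2\big),\qquad \|H\|_F^2\le\operatorname{rank}\Gamma_0+\operatorname{tr}\Gamma_1. \tag{2}$$

The first bound holds because the minimum equals $\mathbf f^\top(I+\Gamma)^{-1}\mathbf f$. The second follows from $\|H\|_F^2\le\operatorname{tr}H$ and Weyl's inequality.

## 4. The upper bound in Theorem 1

Fix $x_1,\dots,x_N\in S$. For a space $V$ of scalar functions and a normed space $E$, write $V\otimes E$ for the sums $\sum_a v_ae_a$ with $v_a\in V$ and $e_a\in E$. No space or constant below depends on $E$.

### 4.1 Local pieces

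**Lemma 6.** For each real $m\ge1$ there are points $\pi_m(i)\in\mathbb R^d$ and a space $W_m\subset\mathbb R^N$ with $\dim W_m\le Cm$ such that:

(a) $|x_i-\pi_m(i)|\le h_m:=C_0m^{-\kappa/\varrho}$.

(b) If $0<\beta\le\alpha$ and $F:\mathbb R^d\to E$ has $\|F\|_\beta\le1$, then $i\mapsto F(\pi_m(i))$ is uniformly within $Cm^{-\beta/\varrho}$ of an element of $W_m\otimes E$.

*Proof.* Under (Frac), choose $\lfloor m\rfloor$ centres by farthest-first traversal [14], stopping early if all points are chosen. Let $\pi_m(i)$ be the centre nearest to $x_i$, and let $W_m$ consist of the vectors constant on cells. Then (b) holds with no error. The centres and the next farthest point are pairwise separated by at least the covering radius. Two of them lie in one ball of the cover in (Frac), which gives (a).

Under (Man), write $x_i=\phi(u_i)$ and split the cube into $\lfloor m^{1/\varrho}\rfloor^\varrho$ equal subcubes $Q$. Let $P_Q$ be a Taylor polynomial of $\phi$ on $Q$ of degree $\lceil\kappa\rceil-1$. Put $\pi_m(i)=P_Q(u_i)$ for $u_i\in Q$, which gives (a). Let $W_m$ consist of the piecewise polynomials in $u_i$ of degree at most $k$. All derivatives of $P_Q$ are bounded by $C$ on $Q$, so the chain rule gives $\|F\circ P_Q\|_\beta\le C$ there. Taylor's theorem gives (b). ∎

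### 4.2 Derivatives on successively coarser nets

Each additional derivative has $d$ times as many coordinates. We compensate by sampling it on a net with $d$ times fewer points. This is a multiscale form of Abel–Goncharov interpolation.

Write $[x]=\max\{x,1\}$, and for $m>0$ put

$$b_\beta(m)=\max_{0\le i<\beta}\ [m/d^i]^{-(\beta-i)/\varrho}\prod_{l=0}^{i-1}[m/d^l]^{-\kappa/\varrho}. \tag{3}$$

Then $b_\beta(m)=1$ for $m\le1$, and $b_\beta(m/2)\le Cb_\beta(m)$. For $m\ge1$ and $\beta>1$,

$$b_\beta(m)=\max\{m^{-\beta/\varrho},\ m^{-\kappa/\varrho}b_{\beta-1}(m/d)\}.$$

**Lemma 7.** Let $0<\beta\le\alpha$ and $m>0$. There is a space $V_{\beta,m}$ of functions $v(i,y)$, polynomial in $y\in\mathbb R^d$, with $\dim V_{\beta,m}\le Cm$ and the following property. For every $F:\mathbb R^d\to E$ with $\|F\|_\beta\le1$, some $\tilde F\in V_{\beta,m}\otimes E$ satisfies

$$\|F(y)-\tilde F(i,y)\|\le Cb_\beta(m)\qquad\text{whenever }|y-x_i|\le h_m .$$

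*Proof.* For $m<1$ take the zero space. Let $m\ge1$. For $\beta\le1$ take $W_m$, and use Lemma 6 together with $(2h_m)^\beta\le Cm^{-\beta/\varrho}$.

For $\beta>1$ we use induction. With $\pi=\pi_m(i)$ and $y_t=\pi+t(y-\pi)$,

$$F(y)=F(\pi)+\Big(\int_0^1DF(y_t)\,dt\Big)(y-\pi).$$

The map $DF$ takes values in the space of operators $\mathbb R^d\to E$, and $\|DF\|_{\beta-1}\le1$. Also $|y_t-x_i|\le h_m\le h_{m/d}$. Approximate $F(\pi)$ by Lemma 6, and $DF$ by the induction hypothesis with parameter $m/d$. The error is at most

$$Cm^{-\beta/\varrho}+Ch_mb_{\beta-1}(m/d)\le Cb_\beta(m).$$

The approximant lies in $V_{\beta,m}\otimes E$, where

$$V_{\beta,m}=W_m+\operatorname{span}\Big\{(y-\pi_m(i))_a\int_0^1v(i,y_t)\,dt:\ v\in V_{\beta-1,m/d},\ 1\le a\le d\Big\}.$$

Its dimension is at most $Cm+d\cdot Cm/d$. ∎

### 4.3 The kernel

Fix $1\le M\le2n$. We construct $H$, independent of $f$, with

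$$\mathcal J(H)\le C\big(\mathcal L^2\,\Psi(M)^{-2/\varrho}+M/n\big). \tag{4}$$

If $\alpha\le1$, the orthogonal projection onto $W_M$ works by Lemma 6. So let $\alpha>1$, and write $b=b_{\alpha-1}$ and $\delta_i=x_i-\pi_M(i)$. Then

$$f(x_i)=f(\pi_M(i))+\langle G_i,\delta_i\rangle,\qquad G_i=\int_0^1\nabla f(\pi_M(i)+t\delta_i)\,dt. \tag{5}$$

Let $L=\lfloor\log_2\min\{d,M\}\rfloor$ and $m_\ell=2^{-\ell}M$. For $0\le\ell\le L+1$ define

$$Z_\ell=\Big\{\Big(\int_0^1v(i,\pi_M(i)+t\delta_i)\,dt\Big)_{i\le N}:\ v\in V_{\alpha-1,m_\ell}\Big\}.$$

By Lemma 7, there is $G^\ell\in Z_\ell\otimes\mathbb R^d$ with $\max_i|G_i-G_i^\ell|\le Cb(m_\ell)$.

Either $m_{L+1}<1$, in which case $Z_{L+1}=0$, or $m_{L+1}<M/d$. In both cases

$$W=W_M+\{(\langle g_i,\delta_i\rangle)_i:\ g\in Z_{L+1}\otimes\mathbb R^d\}$$

has dimension at most $CM$. Let $\Pi_W$ and $\Pi_\ell$ be the orthogonal projections onto $W$ and $Z_\ell+Z_{\ell+1}$. Define

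$$K_{ii'}=\langle\delta_i,\delta_{i'}\rangle\sum_{\ell=0}^Lw_\ell\,(\Pi_\ell)_{ii'},\qquad w_\ell=\frac{b(m_\ell)}{\sqrt{m_\ell}},$$

$$\Gamma=N\Pi_W+\frac{M}{\operatorname{tr}K}\,K,\qquad H=\Gamma(\Gamma+I)^{-1}.$$

If $K=0$, omit that term.

For $g\in\mathbb R^N\otimes\mathbb R^d$ put $(B_\ell g)_i=\langle(\Pi_\ell g)_i,\delta_i\rangle$. Then $K=\sum_\ell w_\ell B_\ell B_\ell^*$ is positive semidefinite, and (2) gives $\|H\|_F^2\le CM$. Moreover,

$$\operatorname{tr}K\le Ch_M^2\Sigma,\qquad\text{where }\Sigma=\sum_{\ell=0}^Lb(m_\ell)\sqrt{m_\ell}.$$

Put $g^\ell=G^\ell-G^{\ell+1}$, so that $|g^\ell|^2\le CNb(m_\ell)^2$. Telescoping in (5) gives

$$\mathbf f=\mathbf w+\sum_{\ell=0}^LB_\ell g^\ell+\mathbf e .$$

Here $\mathbf w\in W$ has entries bounded by $C$, and $|\mathbf e_i|\le C(M^{-\alpha/\varrho}+h_Mb(M))$. By (2),

$$|(I-H)\mathbf f|^2\le|\mathbf e|^2+\frac{|\mathbf w|^2}N+\frac{\operatorname{tr}K}{M}\sum_\ell\frac{|g^\ell|^2}{w_\ell}.$$

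The last sum is at most $CN\Sigma$, and $b(M)\le\Sigma/\sqrt M$. Therefore

$$\mathcal J(H)\le C\big(M^{-2\alpha/\varrho}+M^{-2\kappa/\varrho-1}\Sigma^2+M/n\big). \tag{6}$$

It remains to bound $\Sigma$. Let $b^{(i)}$ be the $i$-th term in the maximum (3) for $\beta=\alpha-1$. For $m=m_\ell$ with $\ell\le L$, set $j=i+1$ and

$$q_0=[m/d^i],\qquad q_1=M/m,\qquad q_{l+2}=\frac{[m/d^l]}{[m/d^{l+1}]}\quad(0\le l<i).$$

These values are admissible in (1). Since $[m/d^l]=q_0q_{l+2}\cdots q_j$,

$$M^{-\kappa/\varrho-1/2}\sqrt m\,b^{(i)}(m)=\big(q_0^{\alpha+j(\kappa-1)}q_1^{\kappa+\varrho/2}q_2^{2\kappa}\cdots q_j^{j\kappa}\big)^{-1/\varrho}\le\Psi(M)^{-1/\varrho}.$$

In the resonant case, sum this bound over the $L+1\le C\mathcal L$ scales.

In the non-resonant case, note that on $m\ge1$ the function $\sqrt m\,b^{(i)}(m)$ is a piecewise power with at most $k$ pieces. Its exponents are

$$\frac12-\frac{l\kappa}\varrho\quad(1\le l\le i)\qquad\text{and}\qquad\frac12-\frac{\alpha-1+i(\kappa-1)}\varrho .$$

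None of them vanishes, so the sum over the $m_\ell$ is at most $C$ times its largest term.

In both cases (6) and $\Psi(M)\le M^\alpha$ give (4).

### 4.4 The estimators

For $M\in[M_n,2M_n]$, the bound (4) is at most $C\mathcal L^2M_n/n$.

Under (Frac), $H$ is an explicit function of the inputs, so Lemma 5(i) applies. The recursion in Lemma 7 gives $O(m)$ spanning functions, each a polynomial of bounded degree in at most $k$ coordinates of $y$. One prediction therefore costs $O(N^2d+N^3\log N)$ arithmetic operations.

The construction uses $(\alpha,\varrho)$ only through $k$, $M$ and the weights $w_\ell$. With $k$ fixed, changing $\alpha$ and $1/\varrho$ by $O(1/\log N)$ changes the weights by bounded factors. This affects only the constant in (6). Taking $M$ dyadic, $O(\log^3N)$ candidates therefore suffice.

Train the candidates on half the sample and select on the other half. By [15, Theorem 7.1], hold-out selection among $p$ candidates bounded by 1 has risk at most twice the best risk plus $C(1+\log p)/n$. This extra term is absorbed because $M_n\ge n^{\varrho/(2\alpha+\varrho)}$. Halving the sample costs a constant factor because $M_n$ increases with $n$.

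Under (Man), our matrix depends on the unknown $\phi$. Instead, enumerate the rational matrices and take the first that minimizes $\sup_{\|f\|_\alpha\le1}\mathcal J(H)$ to within $1/N$. The supremum is continuous in $H$ and the inputs, so this choice is measurable. It satisfies (4), and Lemma 5(i) applies. ∎

## 5. The lower bound in Theorem 1

We show that, for every $M\ge1$,

$$\mathfrak R(n,d)\ge c\min\{\Psi(M)^{-2/\varrho},\,M/n\}. \tag{7}$$

Taking $M=M_n$ then finishes the proof. The idea is to bend the support into new directions at $j$ scales. A multilinear form of bounded norm can then produce about $M$ bumps with nearly arbitrary signs.

Here and in Section 7 it suffices to verify the support condition with some constant in place of $A$. Dilating the inputs restores $A$. It changes Hölder norms by a constant factor, which is absorbed by a free small constant $c_0$ multiplying $f$.

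**Step 1: parameters.** Let $D=\lceil\varrho\rceil$. If $k=0$ or $d<D+k$, then $\Psi(M)\asymp M^\alpha$, and we take $j=0$, $q_0=M$. Otherwise take a minimizer in (1), and put $p=\lfloor(d-D)/k\rfloor\ge cd$. After changing the $q_l$ by bounded factors, we may assume that all are powers of $2^D$ and that $q_1,\dots,q_j\le p$. Their product $M'$ is comparable to $M$.

**Step 2: a tree of cubes.** Let $\theta=2^{-D/\varrho}\le\frac12$. Starting from $[0,1]^D$, repeatedly replace each cube by its $2^D$ corner cubes of relative side $\theta$. Let $\mu_0$ be the probability measure giving equal mass to the cubes of each generation. A cube of side $r$ has mass $r^\varrho$. If $\varrho=D$, then $\mu_0$ is Lebesgue measure.

The *core* of a cube $Q$ is its descendant corresponding to $[\theta-\theta^2,\theta]^D$. Fix a smooth $\chi$ with values in $[0,1]$, supported in $(0,1)^D$ and equal to 1 on the core. Let $\chi_Q$ be its rescaled copy on $Q$.

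Let $\mathcal Q_{j+1}$ be the generation with $q_0$ cubes. For $l=j,\dots,1$, give each $P\in\mathcal Q_{l+1}$ as *children* the $q_l$ descendants of its core in the appropriate generation. These children form $\mathcal Q_l$. Number siblings by $\iota(Q)\in\{1,\dots,q_l\}$.

Cubes in $\mathcal Q_l$ have side $r_l\asymp(q_0q_l\cdots q_j)^{-1/\varrho}$, and the top cubes have side $r=q_0^{-1/\varrho}$. There are $M'$ *leaves* $Q\in\mathcal Q_1$. The core of each has mass $4^{-D(j+1)}/M'$.

**Step 3: the design.** For $Q\in\mathcal Q_l$ with $2\le l\le j$, let $v_Q=e_{\iota(Q)}\in\mathbb R^p$. For a leaf $Q$ with parent $P$, let $v_Q=U_Pe_{\iota(Q)}$. The orthogonal matrices $U_P$ are chosen in Step 4. Put

$$\psi_l(u)=r_l^\kappa\sum_{Q\in\mathcal Q_l}\chi_Q(u)v_Q,\qquad\phi(u)=(u,\psi_1(u),\dots,\psi_j(u),0)\in\mathbb R^d .$$

The summands have disjoint supports, so $\|D^i\psi_l\|\le Cr_l^{\kappa-i}$ for $i\le\lceil\kappa\rceil$. Hence $\|\phi\|_\kappa\le C$, and $\phi$ is bi-Lipschitz with constants independent of $d$. Let $\mu$ be the image of $\mu_0$ under $\phi$. It satisfies the required support condition.

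**Step 4: multilinear forms of bounded norm.** Let $\epsilon\in\{\pm1\}^{\mathcal Q_1}$. If $j=0$, put $T_R=\epsilon_R$ for each top cube $R$. If $j\ge1$, define for $P\in\mathcal Q_2$ the unit vector

$$w_P=q_1^{-1/2}\sum_{Q\text{ child of }P}\epsilon_Qv_Q,$$

and for each top cube $R$ the $j$-linear form

$$T_R(y_1,\dots,y_j)=\sum_{P\in\mathcal Q_2,\ P\subset R}\langle w_P,y_1\rangle\prod_{l=2}^j\langle v_{P_l},y_l\rangle .$$

Here $P_l$ is the cube of $\mathcal Q_l$ containing $P$.

Draw the $U_P$ independently from Haar measure. For fixed $\epsilon$, the $w_P$ are independent and uniform on the sphere. Thus $\mathbb Ee^{t\langle w_P,y_1\rangle}\le e^{t^2/(2p)}$ for unit $y_1$. Distinct $P\subset R$ have distinct strings $(\iota(P_2),\dots,\iota(P_j))$. So for unit vectors $y_l$ we have $\sum_P\prod_{l\ge2}\langle v_{P_l},y_l\rangle^2\le1$, and

$$\mathbb P(|T_R(y)|>t)\le2e^{-pt^2/2}.$$

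The sphere has a $1/(2j)$-net with at most $(1+4j)^p$ points, and $\|T_R\|$ is at most twice the maximum over $j$-tuples from that net. A union bound gives $\mathbb P(\|T_R\|\le C)\ge\frac12$.

By Fubini's theorem, we can fix the $U_P$ so that, for each $R$, at least half of the sign patterns on its leaves give $\|T_R\|\le C$. If $R$ has only one leaf, both signs do. Hence the set $\mathcal G$ of those $\epsilon$ with $\max_R\|T_R\|\le C$ satisfies

$$|\mathcal G|\ge2^{M'/2}.$$

**Step 5: the targets.** Let $\vartheta$ be a smooth, compactly supported function equal to 1 on $[0,j]$. For $\epsilon\in\mathcal G$ put

$$f_\epsilon(u,y)=r^\alpha\sum_R\chi_R(u)\,\vartheta(|y|^2/r^2)\,T_R(y_1/r,\dots,y_j/r),$$

independently of any remaining coordinates. On bounded sets, the derivatives of $|y|^2$ and $T_R$ have operator norms bounded independently of $d$. Thus $\|D^if_\epsilon\|\le Cr^{\alpha-i}$ for $i\le k+1$, and so $\|f_\epsilon\|_\alpha\le C$.

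If $\chi_Q(u)\ne0$ for a leaf $Q$, then $u$ lies in the cores of all strict ancestors of $Q$. If there is no such leaf, then $f_\epsilon(\phi(u))=0$. Consequently

$$f_\epsilon(\phi(u))=h\sum_{Q\in\mathcal Q_1}\epsilon_Q\chi_Q(u),\qquad h=r^{\alpha-j}q_1^{-1/2}\prod_{l=1}^jr_l^\kappa\asymp\Psi(M)^{-1/\varrho}.$$

For $j=0$, read $h=r^\alpha$.

**Step 6: information.** Let $h_0=c_0\min\{h,\sqrt{M'/n}\}$ with $c_0$ small. Draw $\epsilon$ uniformly from $\mathcal G$, and let $Y\in\{\pm1\}$ have regression function $(h_0/h)f_\epsilon$.

A sign with mean $t$ has Kullback–Leibler divergence at most $t^2$ from a fair sign. So the mutual information between $\epsilon$ and the data is at most $nh_0^2\le\frac14M'\log2$. The conditional entropy of $\epsilon$ given the data is therefore at least $\frac14M'\log2$.

Given an estimator $\hat f$, let $\hat\epsilon_Q$ be the sign of the $\mu_0$-average of $\hat f\circ\phi$ on the core of $Q$. Let $\bar p$ be the average of $\mathbb P(\hat\epsilon_Q\ne\epsilon_Q)$ over the leaves. By subadditivity of entropy, Fano's inequality and concavity, the binary entropy of $\bar p$ is at least $\frac14\log2$. Hence $\bar p\ge c$.

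Each wrong sign contributes at least $ch_0^2/M'$ to the squared error. The risk is thus at least $ch_0^2$, which proves (7). ∎

These designs satisfy $\mu(B(x,t))\asymp t^\varrho$ for $x\in S$ and $t\le\operatorname{diam}S$. So the stronger design assumptions of [5] do not improve the minimax risk. Also, in the equality case of Corollary 2(a) with $s_*<\alpha$, the hard targets agree on $S$ with linear or quadratic forms.

## 6. Proof of Theorem 3

Let $r=n^{-1/(2s+\varrho)}$, so that $\lambda=r^{2\nu+\varrho}$. Fix $x_1,\dots,x_N\in S$, and translate so that $x_1=0$. We use Lemma 5(ii) and (2) with $\Gamma=\mathbf K/(n\lambda)$.

**Variance.** The integral formula gives $1-K_\nu(x,x')\le Cr^{2\nu}\log N$ when $|x-x'|\le Ar$. Project the feature vectors onto the span of the features of the $\lceil r^{-\varrho}\rceil$ centres in (Frac). This splits $\Gamma$ as in (2) and gives

$$\|H\|_F^2/N\le Cr^{-\varrho}\log N/n=Cr^{2s}\log N.$$

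**Bias.** By (2), it suffices to find $g\in\mathcal H$ with

$$\max_i|g(x_i)-f(x_i)|^2+\lambda\|g\|_{\mathcal H}^2\le CN^\eta r^{2s}. \tag{8}$$

We average local linear approximations built on random projections of fixed dimension.

*Step 1: a random projection.* Fix an integer $T\ge2(\varrho+7)/\eta$, and let $G$ be a standard Gaussian $T\times d$ matrix. For a unit vector $z$,

$$\mathbb P(|Gz|\notin[\Theta^{-1},\Theta])\le C\Theta^{-T}.$$

Take $\Theta=C'N^{2/T}$ with $C'$ large, and put $z_i=Gx_i$. As in the Johnson–Lindenstrauss argument, apply a union bound over pairs. For the first row of $G$, apply Dudley's entropy bound with (Frac). We obtain an event $\Omega$ of probability at least $\frac12$ on which

$$\Theta^{-1}|x_i-x_{i'}|\le|z_i-z_{i'}|\le\Theta|x_i-x_{i'}|,\qquad|(z_i)_1|\le C\qquad\text{for all }i,i'.$$

Work on $\Omega$.

*Step 2: local linear approximation.* Let $\sum_{a\in\mathbb Z^T}\psi(z-a)=1$ be a smooth nonnegative partition of unity with $\psi$ compactly supported. Put $r_\ell=2^{-\ell}$ and $\psi_{\ell,a}(z)=\psi(z/r_\ell-a)$ for $0\le\ell\le L=\lceil\log_2(1/r)\rceil$.

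Call $\psi_{\ell,a}$ *active* if it is nonzero at some $z_i$, and let $c_{\ell,a}$ be one such $x_i$. Every other such $x_i$ is within $C\Theta r_\ell$ of $c_{\ell,a}$. Covering $S$ at radius $r_\ell/\Theta$ shows that at most $C(\Theta/r_\ell)^\varrho$ functions are active at level $\ell$.

Let $P_c$ be the Taylor polynomial of $f$ at $c$ of degree $\lceil s\rceil-1\le1$. Put $f_{-1}=0$ and

$$f_\ell(i)=\sum_a\psi_{\ell,a}(z_i)P_{c_{\ell,a}}(x_i).$$

Since $\|f\|_s\le C$, we have $|f_L(i)-f(x_i)|\le C(\Theta r)^s$.

Multiplying consecutive partitions of unity writes $f_\ell-f_{\ell-1}$ as a sum of at most $C(\Theta/r_\ell)^\varrho$ terms

$$\zeta(z_i)\big(p+\langle v,x_i-c\rangle\big),\qquad|p|\le C(\Theta r_\ell)^s,\quad|v|\le C(\Theta r_\ell)^{s-1}. \tag{9}$$

Here $\zeta=\psi_{\ell,a}\psi_{\ell-1,a'}$, $c=c_{\ell,a}$, and the affine factor is $P_{c_{\ell,a}}-P_{c_{\ell-1,a'}}$. For $\ell=0$, use $\zeta=\psi_{0,a}$ and $P_{c_{0,a}}$. At each level the supports of the $\zeta$ have bounded overlap.

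*Step 3: one more Gaussian coordinate carries all linear terms.* Let $\omega\in\mathbb R^d$ be an independent standard Gaussian vector, and let

$$B=1+\max_{x_i\ne x_{i'}}\frac{|\langle\omega,x_i-x_{i'}\rangle|}{|x_i-x_{i'}|},$$

with an empty maximum equal to 0. Then $\mathbb EB^6\le C\log^3N$. Let $\chi$ be a smooth cutoff equal to 1 on $[-1,1]$, and put $\rho_\ell=CB\Theta r_\ell$. To the term (9) associate the function

$$(z,t)\mapsto\zeta(z)\,\chi\Big(\frac{t-\langle\omega,c\rangle}{\rho_\ell}\Big)\big(p+\langle v,\omega\rangle(t-\langle\omega,c\rangle)\big)\quad\text{on }\mathbb R^{T+1}. \tag{10}$$

Write $\tilde Gx=(Gx,\langle\omega,x\rangle)$. At $\tilde Gx_i$ the cutoff equals 1 whenever $\zeta(z_i)\ne0$. So the $\omega$-expectation of (10) at that point is exactly (9).

Let $F_\ell$ be the sum of the functions (10) at level $\ell$. Each has support of volume at most $CB\Theta r_\ell^{T+1}$. Its derivatives of order $j$ are bounded by $C(|p|+|\langle v,\omega\rangle|\rho_\ell)r_\ell^{-j}$. Put $\tau=\nu+(T+1)/2$. Bounded overlap and interpolation between integer Sobolev norms give

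$$\mathbb E_\omega\|F_\ell\|_{\mathsf H^\tau}^2\le C\Big(\frac\Theta{r_\ell}\Big)^{\varrho}\Theta\,r_\ell^{-2\nu}(\Theta r_\ell)^{2s}\log^{3/2}N\le C\Theta^{\varrho+6}r_\ell^{2s-2\nu-\varrho}.$$

Since $2s\le2\nu+\varrho$ and $(L+1)^2\le C\Theta$, the sum $F=\sum_\ell F_\ell$ satisfies

$$\mathbb E_\omega F(\tilde Gx_i)=f_L(i),\qquad\lambda\,\mathbb E_\omega\|F\|^2_{\mathsf H^\tau}\le C\Theta^{\varrho+7}r^{2s}. \tag{11}$$

*Step 4: return to the Matérn space.* We have $\mathbb Ee^{\mathrm i\langle\xi,\tilde Gx\rangle}=e^{-|\xi|^2|x|^2/2}$. Polar coordinates and the substitution $v=1/(2|\xi|^2)$ give

$$K_\nu(x,x')=\mathbb E\int_{\mathbb R^{T+1}}e^{\mathrm i\langle\xi,\tilde G(x-x')\rangle}w(\xi)\,d\xi,\qquad w(\xi)=c|\xi|^{-2\tau}e^{-1/(2|\xi|^2)}.$$

This is a feature representation of $K_\nu$. So for a random real function $F^*$, the function $g(x)=\mathbb E[F^*(\tilde Gx)\mid\Omega]$ satisfies

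$$\|g\|_{\mathcal H}^2\le C\,\mathbb E\Big[\int|\widehat{F^*}|^2/w\ \Big|\ \Omega\Big].$$

We must remove the low frequencies of $F$. Its support and all the points $\tilde Gx_i$ lie in a slab where the first coordinate is bounded by a constant $R$. Choose a smooth even function $m$ with period $\pi/(2R)$ and mean 1 that vanishes near 0. Set $\widehat{F^*}(\xi)=m(\xi_1)\hat F(\xi)$.

Expanding $m$ in its Fourier series shows that $F^*-F$ is a combination of translates of $F$ by nonzero multiples of $4Re_1$. Hence $F^*=F$ on the slab. Also $\int|\widehat{F^*}|^2/w\le C\|F\|_{\mathsf H^\tau}^2$. Now (11) and $\Theta^{\varrho+7}\le CN^\eta$ give (8). ∎

Changing $\lambda$ by a factor of two affects only constants. So $\lambda$ can be chosen by hold-out validation on a dyadic grid.

## 7. Proof of Theorem 4

We build three clusters so that every pair $(\gamma,\lambda)$ fails on one of them. We may assume $s_G<s<\alpha$. Choose $0<\zeta<1/(2\alpha)$ so small that

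$$(\varrho+2)(1/s-1/\alpha)+(2+2\varrho)\zeta<2. \tag{12}$$

This is possible because $s>s_G$. Fix an integer $J$ with $\zeta(J-1)>1+(1+\varrho/2)/s$. Put

$$\varepsilon=n^{-s/(2s+\varrho)},\quad t=\varepsilon^{-\zeta},\quad r_0=\varepsilon^{1/\alpha},\quad r_1=t^2r_0,\quad r_2=\varepsilon^{1/s},$$

and $N_l=\lfloor r_l^{-\varrho}\rfloor$ for $l=1,2$. Note that $n\varepsilon^2=r_2^{-\varrho}$. With orthonormal vectors $e_0,e_1,\dots$, use the following distribution, uniform within each cluster.

| Cluster | Points | Mass | Label |
|---|---|---|---|
| $S_0$ | $ir_0e_0$, $0\le i\le J$ | $1/2$ | $(-1)^ic_0\varepsilon$ |
| $S_1$ | $e_0+r_1e_i$, $1\le i\le N_1$ | $\varepsilon^2$ | $c_0$ |
| $S_2$ | $2e_0+r_2e_{N_1+i}$, $1\le i\le N_2$ | $1/2-\varepsilon^2$ | fair sign |

For large $n$ this uses at most $n$ coordinates. Each cluster is covered by $m$ balls of radius $m^{-1/\varrho}$, for every $m$, so (Frac) holds.

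Write $u=\langle x,e_0\rangle$. Let $\chi$ be a smooth bump supported in $[-\frac12,\frac12]$ and equal to 1 near 0. The regression function is the restriction of $c_0\varepsilon\cos(\pi u/r_0)\chi(u)+c_0\chi(u-1)$, whose Hölder norm is at most $Cc_0$.

Let $p_x$ be the empirical mass at $x$, and $\bar y_x$ the mean label there. With probability tending to 1, both of the following hold.

- Every $p_x$ is within a factor 2 of $\mu(\{x\})$. This follows from Chernoff's bound, since all expected counts grow as a power of $n$.
- At least a tenth of the points of $S_2$ have $\bar y_x\ge\varepsilon/2$, and at least a tenth have $\bar y_x\le-\varepsilon/2$. Indeed, given inputs satisfying the first property, these are independent means of a growing number of signs, at most $2\varepsilon^{-2}$. Apply the central limit theorem, with $\mathbb P(\mathcal N(0,1)\ge1)>0.15$, and then Hoeffding's inequality.

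Fix such a sample and any $\gamma,\lambda$. Let $\hat f=\sum_x\beta_xk_\gamma(x,\cdot)$ be the unclipped fit, where $k_\gamma$ is the Gaussian kernel. The normal equations give $\lambda\beta_x=p_x(\bar y_x-\hat f(x))$. Comparison with the zero function gives $\|\hat f\|_{\mathcal H}^2\le1/\lambda$ and $\sum_x|\beta_x|\le1/\lambda$.

For $l=1,2$, the cluster $S_l$ is a regular simplex. Every other support point is equidistant from its vertices, at distance at least $r_l$. So on $S_l$,

$$\hat f(x)=\tau_l\beta_x+a_l,\qquad\tau_l=1-e^{-2r_l^2/\gamma^2},\qquad|a_l|\le e^{-r_l^2/\gamma^2}/\lambda,$$

where $a_l$ does not depend on $x$. Eliminating $\beta_x$,

$$\hat f(x)=\omega_x\bar y_x+(1-\omega_x)a_l,\qquad\omega_x=\frac{\tau_lp_x}{\tau_lp_x+\lambda}. \tag{13}$$

**Case 1: $\lambda\le\tau_2/(8N_2)$.** Then $\omega_x\ge\frac12$ on $S_2$. Whatever the sign of $a_2$, (13) gives $|\hat f|\ge\varepsilon/4$ on a tenth of $S_2$, where $f=0$.

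In the remaining cases, $\lambda\ge c\,r_2^\varrho\min\{1,r_2^2/\gamma^2\}$.

**Case 2: $\gamma\ge tr_0$.** Directional derivatives of $\hat f$ of order $J$ are bounded by $C\gamma^{-J}\|\hat f\|_{\mathcal H}$. So its $J$-th finite difference along $S_0$ has absolute value at most

$$C(r_0/\gamma)^J\,\gamma\,r_2^{-1-\varrho/2}\le Ct^{1-J}r_2^{-1-\varrho/2}=o(\varepsilon).$$

That of $f$ has absolute value $2^Jc_0\varepsilon$. Hence the error is at least $c_0\varepsilon/2$ at some point of $S_0$, and that point has mass $1/(2J+2)$.

**Case 3: $\gamma<tr_0$.** Then $\lambda\ge c\,r_2^{\varrho+2}/(tr_0)^2$. On $S_1$ we have $p_x\le C\varepsilon^2r_1^\varrho$, so (12) gives

$$\lambda/p_x\ge c\,(r_2/r_0)^{\varrho+2}\,t^{-2-2\varrho}\,\varepsilon^{-2}\to\infty .$$

Also $|a_1|\le e^{-t^2}/\lambda\to0$. By (13), $\hat f=o(1)$ on $S_1$. There $f=c_0$, and the mass is $\varepsilon^2$.

In every case the squared error is at least $c\varepsilon^2$, uniformly in $\gamma$ and $\lambda$. Since $|f|\le\frac12$, clipping preserves these lower bounds. ∎

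## 8. What remains open

At resonant parameters, the two bounds in Theorem 1 differ by $\mathcal L^2$. For (Man) with $\kappa>1$, the estimator given here is not computationally efficient. Theorem 4 concerns global Gaussian KRR, and does not cover partitioned versions tuned separately on each cell.

## References

1. C. J. Stone. Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10 (1982).
2. P. Bickel, B. Li. Local polynomial regression on unknown manifolds. arXiv:0708.0983.
3. S. Kpotufe. k-NN regression adapts to local intrinsic dimension. NeurIPS 2011. S. Kpotufe, V. Garg. Adaptivity to local smoothness and dimension in kernel regression. NeurIPS 2013.
4. T. Hamm, I. Steinwart. Adaptive learning rates for support vector machines working on data with low intrinsic dimension. arXiv:2003.06202.
5. T. Hamm, I. Steinwart. Intrinsic dimension adaptive partitioning for kernel methods. arXiv:2107.07750.
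6. R. Nakada, M. Imaizumi. Adaptive approximation and generalization of deep neural network with intrinsic dimensionality. *JMLR* 21 (2020).
7. T. Tang, N. Wu, X. Cheng, D. Dunson. Adaptive Bayesian regression on data with low intrinsic dimensionality. arXiv:2407.09286.
8. Y. Jiao, G. Shen, Y. Lin, J. Huang. Deep nonparametric regression on approximate manifolds: non-asymptotic error bounds with polynomial prefactors. arXiv:2104.06708.
9. G. Lei, L. Shi, X. Yuan. High-order Gaussian approximation of Besov functions on manifolds. arXiv:2610.27022.
10. R. Takhanov. On the intrinsic dimensions of data in kernel learning. arXiv:2601.16139.
11. K. Ball, A. Pajor. The entropy of convex bodies with "few" extreme points. In *Geometry of Banach Spaces*, Cambridge Univ. Press, 1990.
12. J. Siegel, J. Xu. Sharp bounds on the approximation rates, metric entropy, and n-widths of shallow neural networks. *Found. Comput. Math.* 24 (2024).
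13. J. Forster, M. Warmuth. Relative expected instantaneous loss bounds. *J. Comput. System Sci.* 64 (2002).
14. T. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoret. Comput. Sci.* 38 (1985).
15. L. Györfi, M. Kohler, A. Krzyżak, H. Walk. *A Distribution-Free Theory of Nonparametric Regression.* Springer, 2002.
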